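\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
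\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The effective central charge on the Witt group]{The effective central charge on the Witt group of non-degenerate braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the central charge from the unitary Witt group to the whole Witt group of non-degenerate braided fusion categories. On the modules over a strongly rational vertex operator algebra the extension equals the effective central charge modulo $8$. Further we show that the quantum group categories of types $G_2$ and $F_4$ at roots of unity of order prime to $3$ and $2$, respectively, are completely anisotropic.
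\end{abstract}
\maketitle

\section{Introduction}

The Witt group $\W$ of non-degenerate braided fusion categories was introduced in \cite{DMNO}. Its most useful numerical invariant is the central charge $c:\W_{un}\to\BQ/8\BZ$. This is defined only on the subgroup $\W_{un}$ of classes of pseudo-unitary categories, where there is a preferred spherical structure. The higher central charges of \cite{NRWZ} are Witt invariants under the same restriction, while the signature introduced there is defined on all of $\W$ but takes only the values $\pm1$.

The restriction cannot simply be dropped. Lin and Zheng \cite{LZ} recently found fusion categories with no pivotal structure. As explained in \cite{LWZ}, the Drinfeld center of such a category can have exactly one spherical structure, with multiplicative central charge $-1$. So no choice of spherical structures makes the usual central charge a Witt invariant.

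Our first main result repairs this. We define a Gauss sum $G(\C)$ which uses only the braiding and the Frobenius-Perron dimensions, and we show that its argument is a Witt invariant (Theorem~\ref{gauss}). A second invariant comes from the twist of the simple object that represents the Frobenius-Perron character. Together they give a canonical homomorphism
\[
c_\eff:\W\to\BQ/8\BZ
\]
extending the central charge (Theorem~\ref{main}). For a strongly rational vertex operator algebra $V$, its value on $\Rep(V)$ is the \emph{effective} central charge of $V$ (Theorem~\ref{voa}). Thus Witt equivalent vertex operator algebras have the same effective central charge modulo $8$, with no positivity assumption. Their central charges agree modulo $2$, and this cannot be improved. The link between a column of constant sign in the $S$-matrix and the module of minimal conformal weight is due to Gannon \cite{Ga1}. What we add is the behavior of this column under Witt equivalence.

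Our second main result classifies the \'etale algebras in two infinite families of quantum group categories which do not arise from affine Lie algebras at positive integer level. These are the categories of types $G_2$ and $F_4$ at roots of unity of order prime to $3$ and $2$, respectively. We show that all of them are completely anisotropic (Theorem~\ref{aniso}). The argument is a variant of the Galois method of \cite{CG,Ga2}. There the Galois conjugates of the unit object are used, and they grow with the root of unity. Here the Frobenius-Perron object takes their place, and its highest weight is fixed. In one case, $G_2$ at order $16$, there is an object that passes both tests of this method, and we exclude it with the new Witt invariants.

We should say plainly that these results fall short of the two main problems raised in \cite{DMNO}, namely to find generators of $\W_{un}$ and to find all relations among the classes of affine Lie algebra categories. Neither problem is solved here.

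\section{Preliminaries}

The base field is $\CC$. We follow the terminology of \cite{DMNO,EGNO}.

\subsection{Modular categories}
We write $\O(\C)$ for the set of isomorphism classes of simple objects of a fusion category $\C$. The global dimension $\dim(\C)$ is a positive real number. A \emph{modular} category is a non-degenerate braided fusion category with a spherical structure. It has real dimensions $d_X$, twists $\theta_X$, and an invertible symmetric matrix $s_{XY}=\Tr(c_{Y,X}c_{X,Y})$. Put
\[
\tau(\C)=\sum_{X\in\O(\C)}\theta_Xd_X^2,\qquad \xi(\C)=\tau(\C)/\sqrt{\dim(\C)}.
\]
The numbers $\theta_X$ and $\xi(\C)$ are roots of unity, and
\begin{equation}\label{sts}
\sum_{X\in\O(\C)}\theta_Xd_Xs_{XY}=\theta_Y^{-1}d_Y\,\tau(\C).
\end{equation}
The maps $X\mapsto s_{XY}/d_Y$, for $Y\in\O(\C)$, are distinct and are all the characters of the Grothendieck ring. See \cite[Sections 8.13--8.18]{EGNO}.

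\subsection{The trace of the Drinfeld morphism}\label{trace}
Let $\C$ be any braided fusion category. For $X\in\C$ define the scalar
\[
t(X)=\mathrm{ev}_X\circ c_{X^*,X}^{-1}\circ\mathrm{coev}_X .
\]
This is the trace of the Drinfeld morphism $X\to X^{**}$ of $\C^\rev$, so no pivotal structure is involved. The following properties are standard, see \cite[Sections 4.8, 8.9, 8.10]{EGNO}.
\begin{enumerate}
\item[(1)] $t$ is additive, is preserved by braided tensor functors, and satisfies $t(X^*)=t(X)$.
\item[(2)] $t(X)\ne0$ for simple $X$.
\item[(3)] If $\C$ is spherical, then $t(X)=\theta_Xd_X$ for simple $X$.
\item[(4)] Let $\eps$ generate a Tannakian subcategory $\Rep(\BZ/2\BZ)$, and let $X$ be simple. Then $t(\eps\ot X)=t(X)$ if $X$ centralizes $\eps$, and $t(\eps\ot X)=-t(X)$ otherwise.
\end{enumerate}

\subsection{Sphericalization}\label{sph}
The double dual functor defines an action of $\BZ/2\BZ$ on any fusion category $\A$. The equivariantization $\tilde\A$ has a canonical spherical structure, see \cite[Remark 3.1 and Proposition 5.14]{ENO1}. It contains a central Tannakian subcategory $\Rep(\BZ/2\BZ)$ whose generator $\eps$ has $d_\eps=-1$. The category of modules over $R=\be\oplus\eps$ in $\tilde\A$ is $\A$, and $\dim(\tilde\A)=2\dim(\A)$. If $\A$ is braided, then the action is by braided autoequivalences and $\tilde\A$ is braided.

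\subsection{\'Etale algebras in modular categories}\label{ribbon}
Call a connected \'etale algebra $A$ in a modular category $\C$ \emph{ribbon} if $\theta_A=\id_A$. Such an algebra is a separable commutative Frobenius algebra, so $\dim(A)\neq0$. We use the following results of Kirillov and Ostrik \cite[Theorems 1.17, 4.1, 4.5]{KiO}. The category $\C_A$ is spherical, and the category $\D=\C_A^0$ of local modules is modular, with $\dim(\D)=\dim(\C)/\dim(A)^2$. Let $b_{MX}$ be the multiplicity of $X\in\O(\C)$ in $M\in\O(\D)$. Then
\begin{equation}\label{branch}
b\,s^{\C}=\dim(A)\,s^{\D}\,b,\qquad\text{and}\qquad \theta_X=\theta_M\ \text{ whenever } b_{MX}\ne0 .
\end{equation}
Since $\dim(\C)=\dim(A)\dim(\C_A)$, the number $\dim(A)$ is positive.

Not every \'etale algebra is ribbon, but the failure is mild.

\begin{lemma}\label{nonribbon}
Let $A$ be a connected \'etale algebra in a modular category $\C$. Then $A=A_0\oplus A_1$, where the twist acts on $A_i$ by $(-1)^i$. The summand $A_0$ is a ribbon \'etale subalgebra, and $A_1$ is either zero or an invertible object of $\C_{A_0}^0$.
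\end{lemma}

\begin{proof}
Let $m$ be the multiplication. Since $m\circ c_{A,A}^2=m$, the twist $\theta_A$ is an algebra automorphism. It preserves the non-degenerate pairing $A\ot A\to A\to\be$ of \cite[Remark 3.4]{DMNO}. Hence $\theta_X\theta_{X^*}=1$ for each simple summand $X$ of $A$. As $\theta_{X^*}=\theta_X$, we get $\theta_A^2=\id$. So $A=A_0\oplus A_1$ is a graded algebra. Assume that $A_1\neq0$.

Choose a bimodule splitting $A\to A\ot A$ of $m$. By averaging we may assume that it commutes with $\theta_A$. Its value on the unit is then $e_0+e_1$ with $e_i:\be\to A_i\ot A_i$. Since $A$ is connected, $m\circ e_i$ is a scalar $\lambda_i$ times the unit, and $\lambda_0+\lambda_1=1$. The bimodule property says two things. The left and right multiplications of $e_0$ by $A_0$ agree, and the left multiplication of $e_0$ by $A_1$ equals the right multiplication of $e_1$ by $A_1$. Applying $m$ to the second identity gives $\lambda_0=\lambda_1=1/2$. Thus $2e_0$ defines a bimodule splitting for $A_0$, and $A_0$ is \'etale.

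By \cite[Proposition 3.16]{DMNO}, $A=\be\oplus A_1$ is a connected \'etale algebra in $\C_{A_0}^0$. In this category the multiplication restricts to a non-degenerate pairing $p:A_1\ot A_1\to\be$. Let $k$ be the copairing. Associativity gives $p\ot\id=\id\ot p$, so
\[
k\circ p=(p\ot\id\ot\id)(\id\ot\id\ot k)=(\id\ot p\ot\id)(\id\ot\id\ot k)=\id_{A_1\ot A_1}.
\]
Hence $A_1\ot A_1\cong\be$.
\end{proof}

\section{The Frobenius-Perron Gauss sum}

\subsection{Definition and value on Drinfeld centers}

\begin{definition}
The \emph{Frobenius-Perron Gauss sum} of a braided fusion category $\C$ is
\[
G(\C)=\sum_{X\in\O(\C)}\FPdim(X)\,t(X).
\]
\end{definition}

Clearly $G(\C_1\bt\C_2)=G(\C_1)G(\C_2)$. If $\C$ is pseudo-unitary, then $G(\C)$ is the usual Gauss sum for the positive spherical structure.

\begin{lemma}\label{two}
Let $\B$ be a braided fusion category. Let $\eps\in\B$ generate a Tannakian subcategory $\Rep(\BZ/2\BZ)$ with regular algebra $R$. Then $G(\B)=2\,G(\B_R^0)$.
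\end{lemma}

\begin{proof}
By property (4) of Section~\ref{trace}, the terms of the objects that do not centralize $\eps$ cancel. Let $\B_0$ be the centralizer of $\eps$. The free module functor $\B_0\to\B_R^0$ is braided and surjective, and $\FPdim(\B_0)=2\FPdim(\B_R^0)$. By \cite[Proposition 8.8]{ENO1} it sends the regular object $\sum\FPdim(X)[X]$ of $\B_0$ to twice that of $\B_R^0$. It remains to apply $t$.
\end{proof}

\begin{proposition}\label{center}
For any fusion category $\A$, pivotal or not, $G(\Z(\A))=\dim(\A)$.
\end{proposition}

\begin{proof}
Let $I:\A\to\Z(\A)$ be adjoint to the forgetful functor. The forgetful functor preserves Frobenius-Perron dimensions, so
\[
G(\Z(\A))=\sum_{Y\in\O(\A)}\FPdim(Y)\,t(I(Y)).
\]
Suppose that $\A$ is spherical. Then $t(I(Y))=\Tr(\theta_{I(Y)})$. By \cite[Theorem 4.1]{NS} this is $\dim(\A)$ for $Y=\be$ and zero for the other simple objects, which proves the claim in this case.

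In general $\Z(\tilde\A)_R^0\simeq\Z(\A)$ by \cite[Theorem 3.20]{DMNO}. So Lemma~\ref{two} gives $G(\Z(\A))=\frac12\dim(\tilde\A)=\dim(\A)$.
\end{proof}

\subsection{Modular representatives}
We do not know whether every non-degenerate braided fusion category is spherical. The following substitute is enough for us. It may be known to experts, and we include a proof.

\begin{proposition}\label{modrep}
Let $\C$ be a non-degenerate braided fusion category. There is a modular category $\M$ with a Tannakian subcategory $\Rep(\BZ/2\BZ)$ such that $\M_R^0\simeq\C$. In particular, every Witt class contains a modular category.
\end{proposition}

\begin{proof}
Consider the action of $\BZ/2\BZ$ on $\C$ from Section~\ref{sph}. Since $H^4(\BZ/2\BZ,\CC^\times)=0$, it comes from a faithfully graded braided crossed extension of $\C$, see \cite[Section 7]{ENO3}. Let $\M$ be the equivariantization of this extension. By \cite[Proposition 4.56]{DGNO} it is non-degenerate and $\M_R^0\simeq\C$. We have $\M=\M_0\oplus\M_1$, where $\M_0=\tilde\C$ is the centralizer of $\eps$. The centralizer of $\M_0$ has the simple objects $\be$ and $\eps$. We will extend the spherical structure $j$ of $\M_0$ to $\M$.

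Let $\beta$ be the double dual functor of $\M$. It is a braided autoequivalence that fixes all isomorphism classes. By means of $j$, its restriction to $\M_1$ becomes a left $\M_0$-module autoequivalence. The bimodule category $\M_1$ is invertible \cite[Theorem 6.1]{ENO3}, so this restriction is isomorphic to $-\ot J$ for an invertible $J\in\M_0$.

Let $Y\in\M_0$ and $X\in\M_1$. Since $\beta$ is braided, the monodromy of $Y$ with $X\ot J$ equals the monodromy of $Y$ with $X$, tensored with $\id_J$. So $J$ centralizes $\M_0$, and $J$ is $\be$ or $\eps$. If $J\cong\eps$, then $\eps\ot X\cong X$ for simple $X\in\M_1$. This contradicts properties (2) and (4) of Section~\ref{trace}. Hence $J\cong\be$.

We thus obtain natural isomorphisms $j_X:X\to\beta(X)$ for $X\in\M_1$, with $j_{Y\ot X}=j_Y\ot j_X$ for $Y\in\M_0$. Conjugating by the braiding gives $j_{X\ot Y}=j_X\ot j_Y$ as well. For $X,X'\in\M_1$ put
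\[
a_{X,X'}=(j_X\ot j_{X'})^{-1}j_{X\ot X'}.
\]
For fixed simple $X'$ this is an endomorphism of the left module functor $-\ot X':\M_1\to\M_0$. That functor is simple, so $a_{X,X'}$ is a scalar independent of $X$. In the same way it is independent of $X'$. Rescaling $j$ on $\M_1$ by a square root of this scalar makes $j$ a pivotal structure on $\M$.

It remains to see that $j$ is spherical. The function $X\mapsto d_X/d_{X^*}$ on simple objects is a tensor automorphism of the identity functor, and it is trivial on $\M_0$. So it is a constant $\pm1$ on $\M_1$. Suppose that this constant is $-1$. Since $t(X^*)=t(X)$, we get $\theta_{X^*}=-\theta_X$ on $\M_1$. On $\M_0$ we have $\theta_{\eps\ot X}=-\theta_X$, because $\theta_\eps=d_\eps=-1$. Therefore
\[
\sum_{X\in\O(\M)}d_Xd_{X^*}\theta_X=0 .
\]
But by \cite[Theorem 1.1]{LWZ}, the corresponding sum for the center of a pivotal fusion category equals the global dimension of that category. For $\Z(\M)\simeq\M\bt\M^\rev$ it is a multiple of the displayed sum. This is a contradiction.
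\end{proof}

\section{The effective central charge}

\subsection{The Frobenius-Perron object}

\begin{definition}
The \emph{Frobenius-Perron object} of a modular category $\C$ is the unique simple object $P=P_\C$ such that $s_{XP}=d_P\FPdim(X)$ for all $X$. We put
\[
\eta(\C)=\sgn(d_P)\,\theta_P^2 .
\]
\end{definition}

The object $P$ is self-dual, and $P=\be$ when all dimensions are positive. We have $P_{\C_1\bt\C_2}=P_{\C_1}\bt P_{\C_2}$, and $P$ does not change when the braiding is reversed. So $\eta$ is multiplicative and $\eta(\C^\rev)=\eta(\C)^{-1}$. Taking $Y=P$ in \eqref{sts} gives
\begin{equation}\label{Gtau}
G(\C)=\theta_P^{-1}\,\tau(\C).
\end{equation}

\begin{theorem}\label{gauss}
Let $\C$ be a non-degenerate braided fusion category. Then
\[
\gamma(\C)=G(\C)/\sqrt{\dim(\C)}
\]
is a root of unity. It depends only on the Witt class of $\C$ and defines a homomorphism $\gamma:\W\to\CC^\times$.
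\end{theorem}

\begin{proof}
We have $\dim(\Z(\A))=\dim(\A)^2$, so $\gamma(\Z(\A))=1$ by Proposition~\ref{center}. Since $\gamma$ is multiplicative, it descends to $\W$. By Proposition~\ref{modrep} we may compute it on a modular representative. There it equals $\xi\,\theta_P^{-1}$ by \eqref{Gtau}.
\end{proof}

\subsection{Witt invariance}

\begin{lemma}\label{natural}
Let $A$ be a ribbon \'etale algebra in a modular category $\C$, and let $\D=\C_A^0$. Then $P_\C$ is a summand of the object underlying $P_\D$. These two objects have the same twist, and their dimensions have the same sign. In particular $\eta(\C)=\eta(\D)$.
\end{lemma}

\begin{proof}
Write $P=P_\C$. For $M\in\O(\D)$, the $(M,P)$ entry of \eqref{branch} reads
\[
d_P\FPdim(A)\FPdim_\D(M)=\dim(A)\sum_{N\in\O(\D)}s^\D_{MN}\,b_{NP}.
\]
As a function of $M$, the left side is a non-zero multiple of the column $P_\D$ of the invertible matrix $s^\D$. So $b_{NP}=0$ for $N\ne P_\D$, and
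\[
d_P\FPdim(A)=\dim(A)\,d_{P_\D}\,b_{P_\D P}.
\]
Hence $b_{P_\D P}>0$. The signs agree because $\dim(A)>0$, and the twists agree by \eqref{branch}.
\end{proof}

\begin{lemma}\label{pointed}
If $\C$ is a pointed modular category, with any spherical structure, then $\eta(\C)=1$.
\end{lemma}

\begin{proof}
Let $q$ be the quadratic form of $\C$ and let $B$ be the associated bilinear form. Then $d_X=\pm1$, $\theta_X=q(X)d_X$ and $s_{XY}=d_Xd_YB(X,Y)$. The definition of $P$ says that $B(X,P)=d_X$ for all $X$. So $\theta_P^2=q(P)^2=B(P,P)=d_P$.
\end{proof}

\begin{theorem}\label{main}
There are unique homomorphisms $\eta:\W\to\CC^\times$ and $c_\eff:\W\to\BQ/8\BZ$ such that, for every modular category $\C$,
\[
\eta([\C])=\sgn(d_P)\,\theta_P^2,\qquad e^{2\pi i\,c_\eff([\C])/8}=\sgn(d_P)\,\theta_P^{-3}\,\xi(\C).
\]
On $\W_{un}$ the homomorphism $\eta$ is trivial and $c_\eff$ is the central charge of \cite{DMNO}.
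\end{theorem}

\begin{proof}
Let $\C_1$ and $\C_2$ be Witt equivalent modular categories. By \cite[Corollary 5.9]{DMNO}, the modular category $\E=\C_1\bt\C_2^\rev$ is braided equivalent to a Drinfeld center. So it contains a Lagrangian algebra $L$, which need not be ribbon. Write $L=L_0\oplus L_1$ as in Lemma~\ref{nonribbon}, and put $\D=\E^0_{L_0}$.

The algebra $L=\be\oplus L_1$ is Lagrangian in $\D$ and has Frobenius-Perron dimension $1$ or $2$. By \cite[Corollary 4.1]{DMNO}, $\D$ is the center of a fusion category of dimension $1$ or $2$. Thus $\D$ is pointed. Lemmas~\ref{natural} and~\ref{pointed} give $\eta(\E)=\eta(\D)=1$, that is, $\eta(\C_1)=\eta(\C_2)$.

By Proposition~\ref{modrep}, $\eta$ is therefore defined on all of $\W$. Define $c_\eff$ by $e^{2\pi ic_\eff/8}=\gamma\eta^{-1}$. The stated formula follows from \eqref{Gtau}. The last assertion holds because $P=\be$ for the positive spherical structure.
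\end{proof}

\begin{corollary}\label{xi4}
For modular categories, $\xi^4$ depends only on the Witt class.
\end{corollary}

\begin{proof}
We have $\xi^4=\gamma^4\theta_P^4=\gamma^4\eta^2$.
\end{proof}

\subsection{Vertex operator algebras}
Let $V$ be strongly rational, that is, simple, self-dual, of CFT type, rational and $C_2$-cofinite. Let $c_V$ be its central charge and let $h_{\min}$ be the smallest conformal weight of a simple module. The \emph{effective central charge} of $V$ is $\tilde c_V=c_V-24h_{\min}$, see \cite{DM}.

The category $\Rep(V)$ is modular \cite{Hu}. The characters of its simple objects satisfy $\chi_X(-1/z)=\sum_YS_{XY}\chi_Y(z)$, where, up to replacing $X$ by its dual,
\begin{equation}\label{analytic}
S_{XY}=S_{\be\be}\,s_{XY},\qquad S_{\be\be}^{-2}=\dim(\Rep(V)),\qquad e^{2\pi ic_V/8}=S_{\be\be}\,\tau(\Rep(V)).
\end{equation}
See \cite{Hu} and \cite[Section 3]{DLN}. The real number $S_{\be\be}$ may be negative.

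\begin{theorem}\label{voa}
For a strongly rational vertex operator algebra $V$ we have
\[
c_\eff([\Rep(V)])\equiv\tilde c_V\pmod 8 .
\]
\end{theorem}

\begin{proof}
We first locate $P$, following \cite{Ga1}. For a simple module $Y$ let $n_Y$ be the dimension of its subspace of conformal weight $h_{\min}$. Then
\[
v_X:=\sum_YS_{XY}n_Y=\lim_{y\to0^+}e^{-\pi\tilde c_V/12y}\,\chi_X(iy)\ \geq\ 0 .
\]
The vector $v$ is non-zero because $S$ is invertible. By the orthogonality of the columns of $S$,
\[
n_P=\sum_XS_{XP}\,v_X=S_{\be\be}\,d_P\sum_X\FPdim(X)\,v_X\neq0 .
\]
So $P$ has conformal weight $h_{\min}$, and $S_{\be\be}\,d_P>0$. Now \eqref{analytic} gives $e^{2\pi ic_V/8}=\sgn(d_P)\,\xi(\Rep(V))$. Multiplying by $\theta_P^{-3}=e^{-6\pi ih_{\min}}$ proves the theorem.
\end{proof}

\begin{corollary}\label{voacor}
Let $V$ and $U$ be strongly rational.
\begin{enumerate}
\item[(i)] If $[\Rep(V)]=[\Rep(U)]$, then $\tilde c_V\equiv\tilde c_U\pmod 8$ and $c_V\equiv c_U\pmod 2$.
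\item[(ii)] If $[\Rep(V)]\in\W_{un}$, then $4h_{\min}$ is an integer.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{voa}, Corollary~\ref{xi4} and \eqref{analytic}. In part (ii) we have $\theta_P^4=\eta^2=1$.
\end{proof}

\begin{example}
Let $V$ be the tensor product of the Virasoro minimal models $M(2,5)$ and $M(3,5)$. This pair is studied in \cite{BFL}. As a braided category, $\Rep(M(3,5))$ is the product of $\Rep(M(2,5))^\rev$ and $\C(sl(2),1)$. So $V$ is Witt equivalent to the affine vertex algebra of $sl(2)$ at level $1$, for which $c=\tilde c=1$. For $V$ we have
\[
\tilde c_V=\tfrac25+\tfrac35=1,\qquad c_V=-\tfrac{22}5-\tfrac35=-5,\qquad h_{\min}=-\tfrac14 .
\]
Hence the modulus $2$ in (i) and the factor $4$ in (ii) are optimal.
\end{example}

\section{Quantum groups of types $G_2$ and $F_4$}

\subsection{Two tests for \'etale algebras}

\begin{proposition}\label{tests}
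Let $A\ne\be$ be a ribbon \'etale algebra in a modular category $\C$.
\begin{enumerate}
\item[(i)] If $P$ generates $\C$, then $A$ and $P\ot P$ have a common simple summand other than $\be$.
\item[(ii)] For every simple summand $X$ of $A$, all Galois conjugates of $\FPdim(X)$ are positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{natural}, the free module $P\ot A$ has a non-zero local summand. Its endomorphism space is isomorphic to $\Hom(P\ot P,A)$. If this space is one-dimensional, then $P\ot A$ is simple, hence local. By \cite[Lemma 3.15]{DMNO}, $P$ then centralizes $A$. So $A$ lies in $\C'=\Vect$, which is a contradiction.

(ii) This is a form of the parity rule of \cite{CG}. Put $\bar s=s/\sqrt{\dim(\C)}$. For a field automorphism $\sigma$ there are a permutation $\hat\sigma$ of $\O(\C)$ and signs $\epsilon(X)$ with $\sigma(\bar s_{XY})=\epsilon(X)\bar s_{\hat\sigma X,Y}$. The same holds for $\D=\C_A^0$.

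By \eqref{branch} the integer matrix $b$ intertwines the two matrices $\bar s$. So it intertwines the two signed permutation matrices $\sigma(\bar s)\bar s^{-1}$. The entries of $b$ are non-negative. Hence $\epsilon(X)$ is the same for all $X$ with $b_{\be X}\neq0$, that is, for all summands of $A$. For such $X$,
\[
\sigma(\FPdim(X))=\sigma\Bigl(\frac{\bar s_{XP}}{\bar s_{\be P}}\Bigr)=\frac{\FPdim(\hat\sigma X)}{\FPdim(\hat\sigma\be)}>0 .\qedhere
\]
\end{proof}

\subsection{The categories $\C(\g,q)$}\label{qg}
Let $\g$ be of type $G_2$ or $F_4$. Let $m=3$ or $2$ be the ratio of the squared root lengths, and let $h=6$ or $12$ be the Coxeter number. Let $\zeta=q^2$ be a root of unity whose order $\ell$ is prime to $m$ and larger than $h$. Let $\C=\C(\g,q)$ be the semisimplification of the category of tilting modules over the quantum group. This is a ribbon fusion category, and we recall its description from \cite{Sa}; see also \cite{Ro}.

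Normalize the inner product on the weight lattice $\Lambda$ so that short roots have squared length $2$. The simple objects are the dominant weights $\lambda$ such that $\langle\lambda+\rho,\alpha^\vee\rangle<\ell$ for all positive coroots $\alpha^\vee$. A tensor product decomposes as for $\g$ whenever all its classical summands satisfy this bound. Put $Q(\lambda)=(\lambda,\lambda+2\rho)/2$, which is an integer. Then
\[
\theta_\lambda=\zeta^{Q(\lambda)},\qquad
s_{\lambda\nu}=\frac{\sum_{w}\det(w)\,\zeta^{(w(\lambda+\rho),\nu+\rho)}}{\sum_w\det(w)\,\zeta^{(w\rho,\rho)}},
\]
where $w$ runs over the Weyl group.

The lattice $\Lambda$ is the root lattice, and its discriminant is $3$ or $4$. So $\zeta^{(x,y)}$ is a non-degenerate pairing on $\Lambda/\ell\Lambda$. The weights $\lambda+\rho$ represent the free orbits of the Weyl group on $\Lambda/\ell\Lambda$. Thus $s$ is proportional to the Fourier transform on anti-invariant functions, and $\C$ is modular.

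In Bourbaki's numbering write $\lambda=a\omega_1+b\omega_2$ as $ab$ for $G_2$, and write $\lambda=a\omega_1+b\omega_2+c\omega_3+d\omega_4$ as $abcd$ for $F_4$. The bound on $\lambda$ and the function $Q$ are as follows.
\begin{align*}
G_2:\quad&2a+3b\le\ell-6,\qquad Q=a^2+3ab+3b^2+5a+9b;\\
F_4:\quad&2a+4b+3c+2d\le\ell-12,\\
&Q=2a^2+6b^2+3c^2+d^2+6ab+4ac+2ad+8bc+4bd+3cd\\
&\qquad+16a+30b+21c+11d .
\end{align*}

Complete anisotropy is preserved by Galois conjugation. So from now on we assume that $\zeta^m=e^{2\pi i/\ell}$. Define $\mu$ by $\mu+\rho=m\rho^\vee$. Thus $\mu=20$ for $G_2$ and $\mu=0011$ for $F_4$.

\begin{lemma}\label{FPobject}
Let $\ell\ge10$ for $G_2$ and $\ell\ge17$ for $F_4$. Then $P=\mu$, and
\begin{equation}\label{FPformula}
\FPdim(\lambda)=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/\ell)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/\ell)} .
\end{equation}
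Moreover,
\[
\FPdim(\C)=\ell^{\,\mathrm{rank}(\g)}\prod_{\alpha>0}\bigl(2\sin(\pi\langle\rho,\alpha^\vee\rangle/\ell)\bigr)^{-2}.
\]
If $\ell\geq14$ for $G_2$, or $\ell\ge23$ for $F_4$, then $P$ generates $\C$.
\end{lemma}

\begin{proof}
The first bounds on $\ell$ say that $\mu$ is a simple object. The denominator formula for the dual root system gives
\[
\sum_w\det(w)\,\zeta^{(wx,\,m\rho^\vee)}=\prod_{\alpha>0}2i\sin(\pi\langle x,\alpha^\vee\rangle/\ell).
\]
So the character $\lambda\mapsto s_{\lambda\mu}/d_\mu$ is the right side of \eqref{FPformula}. It is positive on all simple objects, hence equals $\FPdim$. The formula for $\FPdim(\C)$ follows from the unitarity of the Fourier transform.

Under the stronger bounds on $\ell$, the product $\mu\ot\mu$ decomposes as for $\g$. For $G_2$ it is the square of the $27$-dimensional representation, which contains $\mu$ and both fundamental representations. For $F_4$, four copies of it form the exterior algebra of the $26$-dimensional representation, which contains all four fundamental representations. The fundamental representations generate $\C$.
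\end{proof}

Let $R(\lambda)$ be the set of integers that occur an odd number of times in the combined list of the numbers $\langle\lambda+\rho,\alpha^\vee\rangle$ and $\langle\rho,\alpha^\vee\rangle$, $\alpha>0$. For $u$ prime to $\ell$, the conjugate of \eqref{FPformula} under $e^{2\pi i/\ell}\mapsto e^{2\pi iu/\ell}$ has sign $(-1)^{n}$, where
\begin{equation}\label{sign}
n=\sum_{r\in R(\lambda)}\lfloor ur/\ell\rfloor .
\end{equation}

\subsection{Classification of \'etale algebras}

\begin{theorem}\label{aniso}
Let $\g$ be of type $G_2$ or $F_4$. Let the order $\ell$ of $q^2$ be larger than the Coxeter number, and prime to $3$ for $G_2$ and odd for $F_4$. Then $\C(\g,q)$ is completely anisotropic.
\end{theorem}

\begin{proof}
Suppose that $A\ne\be$ is a connected \'etale algebra. By Lemma~\ref{nonribbon}, each summand $\lambda$ of $A$ satisfies $\ell\mid2Q(\lambda)$. The values of $Q$ needed below are listed in the Appendix.

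\emph{Small $\ell$.} For $G_2$ with $\ell\le13$, and for $F_4$ with $\ell\le19$, no non-zero weight in $\C$ satisfies this condition. For $F_4$ with $\ell=21$ the algebra $A$ is ribbon, since all twists have odd order. The non-zero weights that satisfy the condition are $0003$, $1011$, $0200$ and $3001$. For each of them Table~\ref{tab} gives a value of $u$ for which \eqref{sign} is odd. This contradicts Proposition~\ref{tests}(ii).

\emph{Reduction to ribbon algebras.} Now let $\ell\ge14$ for $G_2$ and $\ell\ge23$ for $F_4$, so that $P$ generates $\C$. For $F_4$ the algebra $A$ is again ribbon. For $G_2$ we have $P\subset P\ot P$, so every invertible object centralizes $P$ and is therefore trivial. By Lemma~\ref{nonribbon} we get $A_0\ne\be$, and we may replace $A$ by $A_0$.

\emph{The two tests.} By Proposition~\ref{tests}(i), $A$ has a summand $\lambda\ne0$ with $\lambda\le2\mu$ in the dominance order and $\ell\mid Q(\lambda)$. There are finitely many such pairs $(\lambda,\ell)$. With one exception, all of them appear in Table~\ref{tab} with an odd value of \eqref{sign}, so they are excluded by Proposition~\ref{tests}(ii). The exception is $\lambda=21$ for $G_2$ with $\ell=16$.

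\emph{The case $G_2$, $\ell=16$.} Here $21$ is the only non-zero weight with trivial twist. So $A=\be\oplus kX$ with $X=21$ and $k\geq1$. Put $x_j=2\sin(\pi j/16)$. Then $x_9=x_7$, $x_{12}=x_4$, $x_2=x_1x_7$ and $x_1x_3x_5x_7=x_4=\sqrt2$. Lemma~\ref{FPobject} gives
\[
\FPdim(X)=\frac{x_7x_9x_{12}}{x_1^2x_4}=\cot^2\frac{\pi}{16},\qquad
\FPdim(\C)=\frac{16^2}{(x_1^2x_2x_3x_4x_5)^2}=\frac4{\sin^4(\pi/16)} .
\]
By \cite[Corollary 3.32]{DMNO},
\[
\FPdim(\C_A^0)=\frac{4}{\bigl(1+(k-1)\cos^2(\pi/16)\bigr)^2}.
\]
For $k=2$ this lies strictly between $1$ and $2$, and for $k\ge3$ it is less than $1$. Both are impossible. So $k=1$ and $\FPdim(\C_A^0)=4$. Then $\C_A^0$ is pseudo-unitary by \cite[Proposition 8.24]{ENO1}. Hence $[\C]\in\W_{un}$, and $\eta([\C])=1$ by Theorem~\ref{main}. But $\theta_P=\zeta^{14}$ has order $8$, so $\eta([\C])=\pm i$. This contradiction completes the proof.
\end{proof}

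\begin{corollary}
Two categories from Theorem~\ref{aniso} are Witt equivalent if and only if they are braided equivalent. None of them, other than $\Vect$, is a Drinfeld center.
\end{corollary}

\begin{proof}
This is immediate from Theorem~\ref{aniso} and \cite[Theorem 5.13]{DMNO}.
\end{proof}

\subsection{Open questions}

\begin{question}
Proposition~\ref{modrep} gives a modular category in each Witt class. Is the completely anisotropic representative itself always spherical?
\end{question}

\begin{question}
We have $d_P^2=\dim(\C)/\FPdim(\C)$. Is $d_P$ always an algebraic unit?
\end{question}

\section*{Appendix. Twists and signs}

For $G_2$, the non-zero dominant weights $\lambda\le2\mu$ and their values of $Q$ are as follows. They include all non-zero simple objects for $\ell\le13$.
\[
\begin{array}{c|cccccccc}
\lambda&10&20&30&40&01&11&21&02\\ \hline
Q&6&14&24&36&12&21&32&30
\end{array}
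\]
For $\ell=16$ the remaining simple objects are $50$, $31$, $12$, $22$, $03$, with $Q=50,45,42,56,54$.

For $F_4$ there are $36$ non-zero dominant weights $\lambda\le2\mu$. We list them as $\lambda:Q(\lambda)$. They include all non-zero simple objects for $\ell\le19$.
\[
\begin{array}{llllll}
0001:12&0002:26&0003:42&0004:60&0005:80&1000:18\\
1001:32&1002:48&1003:66&1004:86&2000:40&2001:56\\
2002:74&3000:66&0010:24&0011:39&0012:56&0013:75\\
1010:46&1011:63&1012:82&2010:72&0020:54&0021:72\\
0022:92&1020:80&0030:90&0100:36&0101:52&0102:70\\
0103:90&1100:60&1101:78&0110:68&0111:87&0200:84
\end{array}
\]
For $\ell=21$ the simple objects not in this list are
\[
3001:84,\quad 4000:96,\quad 2011:91,\quad 3010:102,\quad 2100:88,\quad 1110:96 .
\]

Table~\ref{tab} gives the sets $R(\lambda)$, which are read off from the Weyl dimension formula, and the sums \eqref{sign}. Its first two rows are for $G_2$ and the others are for $F_4$.

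\begin{table}[ht]
\caption{Negative Galois conjugates of $\FPdim(\lambda)$.}\label{tab}
\[
\begin{array}{l|l|l}
\lambda&R(\lambda)&(\ell,u;\,n)\\ \hline
20&1,2,6,9&(14,5;5)\\
21&4,7,9,12&(32,3;1)\\ \hline
0003&1,2,3,4,5,6,8,9,10,12,13,17&(21,4;11)\\
0200&1,4,5,6,7,8,10,13,14,17,18,19&(21,2;5)\\
3001&2,3,4,5,7,11,13,14,15,16,17,19&(21,2;7)\\
1011&1,3,4,5,7,9,10,12,13,14,16,18&(21,5;21),\ (63,8;9)\\
1010&2,4,5,9,12,13,15,16&(23,4;9)\\
0022&3,5,8,12,14,15,18,21&(23,2;5)\\
0013&2,7,8,10,13,14,16,20&(25,6;17),\ (75,4;1)\\
0020&1,4,6,11,12,13,16,17&(27,4;7)\\
0111&1,4,8,10,12,13,14,16,18,20&(29,2;3),\ (87,7;5)\\
1003&2,3,4,5,6,8,11,12,13,14,15,19&(33,2;1)\\
3000&1,2,3,4,5,6,12,13,14,15,16,17&(33,2;1)\\
0102&4,9,10,12,13,15,16,19&(35,2;1)\\
2002&4,5,7,9,12,13,14,15,16,19&(37,2;1)\\
0011&5,6,7,8,10,12,14,16&(39,8;13)\\
1101&1,3,7,9,14,16,17,19&(39,8;13)\\
1012&1,2,5,7,8,9,10,11,12,13,14,15,17,20&(41,4;7)\\
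1004&2,3,5,6,9,13,14,15,16,21&(43,3;3)\\
0030&1,3,5,6,7,8,10,12,14,15,19,20&(45,4;5)\\
0103&3,4,5,6,10,11,12,13,14,16,17,21&(45,8;17)
\end{array}
\]
\end{table}

\end{document}
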